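# A short proof of the support theorems for Grothendieck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros, Setiabrata and St. Dizier stated four conjectures on the support of the Grothendieck polynomial $\mathfrak G_w$. They proved all four for Grassmannian permutations and the first for fireworks permutations. We give one short argument that proves their theorems and establishes the four statements for every permutation. The idea is that $\mathfrak G_w$, with its variables inverted, is the multidegree of an explicit variety of pairs of triangular matrices. Its exponents are therefore the row counts of the bases of one matroid.

## 1. Introduction

Let $s_i$ exchange the variables with indices $i$ and $i+1$. Put
$$\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \overline\partial_if=\partial_i\big((1-x_{i+1})f\big),\qquad \delta=(n-1,\dots,1,0).$$
The Grothendieck polynomials of $S_n$ are defined by $\mathfrak G_{w_0}=x^\delta$ for the longest permutation $w_0$, and $\mathfrak G_w=\overline\partial_i\mathfrak G_{ws_i}$ when $w(i)<w(i+1)$.

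Vectors are compared componentwise. We write $\alpha(I)=\sum_{i\in I}\alpha_i$ and $|\alpha|=\alpha([n])$. A *generalized polymatroid* is a polytope
$$\{\alpha\in\mathbb R^n: y(I)\le\alpha(I)\le z(I)\text{ for all }I\subseteq[n]\},$$
where $(y,z)$ is *paramodular*: both functions vanish on $\emptyset$, $y$ is supermodular, $z$ is submodular, and $z(I)-y(J)\ge z(I\setminus J)-y(J\setminus I)$.

For $w\in S_n$ put
$$D_j=\{k<j:w(k)>w(j)\},\qquad d_j=\max(D_j\cup\{0\}),\qquad \mu_i=\#\{j:d_j\ge i\}.$$
Thus $D_j$ is column $w(j)$ of the Rothe diagram, and $\mu$ is the weight of the diagram's upper closure. Write $R\preccurlyeq D$ if $|R|=|D|$ and the $k$th least element of $R$ is at most that of $D$ for every $k$. A permutation is *fireworks* if the first entries of its maximal decreasing runs increase.

**Theorem 1.** *Let $w\in S_n$ be any permutation.*

* **(a)** *The Newton polytope of $\mathfrak G_w$ is a generalized polymatroid, and its set of lattice points is $\operatorname{supp}\mathfrak G_w$.*
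* **(b)** *If $\alpha\le\beta\le\gamma$ in $\mathbb Z^n$ and $\alpha,\gamma\in\operatorname{supp}\mathfrak G_w$, then $\beta\in\operatorname{supp}\mathfrak G_w$.*
* **(c)** *If $\alpha\in\operatorname{supp}\mathfrak G_w$ and $|\alpha|<\deg\mathfrak G_w$, then some $\beta\in\operatorname{supp}\mathfrak G_w$ has $\beta>\alpha$ and $|\beta|=|\alpha|+1$.*
* **(d)** *Every $\alpha\in\operatorname{supp}\mathfrak G_w$ is the sum of the indicator vectors of sets $S_j\subseteq[d_j]$, $j\in[n]$, where $S_j$ contains some $R_j\preccurlyeq D_j$. In particular $\alpha\le\mu$.*
* **(e)** *If $w$ is fireworks, then $\mu$ is the greatest element of $\operatorname{supp}\mathfrak G_w$, and the coefficients of the monomials dividing $x^\mu$ sum to $1$.*

### Previous results

Parts (a)–(c) are Conjectures 1.1–1.4 of Mészáros, Setiabrata and St. Dizier [14]. The main results of that paper are:

* parts (a)–(c) for Grassmannian $w$ (Theorem 3.19), deduced from Escobar and Yong's description of the support [6];
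* part (e), and with it Conjecture 1.1 for fireworks $w$ (Theorems 3.14 and 3.15, Corollary 4.5), deduced from the orthodontia formula [15] and the leading term theorem of Pechenik, Speyer and Weigandt [18].

Part (d) gives their bound on the Newton polytope by a sum of spanning set polytopes (Theorem 3.6).

Parts (a)–(c) were later proved for permutations with zero-one Schubert polynomial [3], vexillary permutations [8], and fireworks permutations [4]. In 2026 Nguyen-Dang and Wang [17] proved them for all $w$, by showing that the normalized homogenization of $\mathfrak G_w$ is a volume polynomial and hence Lorentzian. The simplest general proof I know is Cid-Ruiz's streamlining of their argument [5, Appendix]. Both proofs use intersection theory of vector bundles on Bott–Samelson towers, together with the theory of volume or Lorentzian polynomials.

### What is new

The statement of Theorem 1 is therefore known. The contribution is a simpler proof, through an explicit description of the support.

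Let $B$ and $N$ be the spaces of upper triangular and strictly upper triangular complex $n\times n$ matrices. Let $N_w\subseteq N$ consist of the matrices $\nu$ with $\nu_{kj}=0$ unless $k\in D_j$. Define the irreducible variety
$$Y_w=\overline{\{(b,\,b\nu): b\in B,\ \nu\in N_w\}}\subseteq B\times N .$$
Let $E$ be the set of coordinates on $B\times N$, written $b_{ij}$ $(i\le j)$ and $a_{ij}$ $(i<j)$. As functions on $Y_w$,
$$a_{ij}=\sum_{k\in D_j,\ k\ge i}b_{ik}\nu_{kj},\tag{1}$$
where the $b_{ik}$ and $\nu_{kj}$ are independent variables.

On any irreducible variety, the algebraically independent sets of coordinates form a matroid, whose bases have size equal to the dimension. We call these the *bases* of the variety. Let $A_i=\{a_{ij}:j>i\}$, and for $S\subseteq E$ put
$$\rho(S)=(|S\cap A_1|,\dots,|S\cap A_n|).$$

**Theorem 2.** $\operatorname{supp}\mathfrak G_w=\{\rho(S): S\text{ is a basis of }Y_w\}$.

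To my knowledge, Theorem 2 and the formula behind it (Proposition 4) are new. That the homogenized support comes from some algebraic polymatroid is shown in [17].

The proof starts from the recursive definition and uses no earlier result on Schubert or Grothendieck polynomials, not even the pipe dream formula or the alternation of signs. It needs no flag varieties, vector bundles or Lorentzian polynomials. It quotes three textbook facts: the basic rules for multidegrees, Rado's transversal theorem, and the integrality of generalized polymatroids. We do not reprove the coefficient inequalities of [17].

Several ideas are borrowed. Obtaining a divided difference from a $GL_2$-action goes back to Joseph [10]; see also Knutson and Miller [12]. Inverting the variables is used in [9, 17]. Lemma 3 rests on the known relation between initial ideals and algebraic independence [11], and is a direct form of the principle of [1, 2] that multidegrees of irreducible varieties have polymatroidal support.

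## 2. Multidegrees

Let $E$ be a finite set of variables. Give each $e\in E$ a weight $\omega(e)$, a nonzero linear form in $t_0,\dots,t_n$ with nonnegative integer coefficients. This grades $\mathbb C[E]$ by $\mathbb Z^{n+1}$, or equivalently defines a torus action on $\mathbb C^E$.

For a proper homogeneous ideal $J$, write the Hilbert series of $\mathbb C[E]/J$ as $K(u)/\prod_e(1-u^{\omega(e)})$. The *multidegree* $[J]$ is the lowest-degree part of $K(1-t_0,\dots,1-t_n)$. It is homogeneous of degree $\operatorname{codim}J$. For a torus-stable variety $Y$, we write $[Y]$ for the multidegree of its ideal. We use the following standard rules [16, §8.5].

* **(M1)** $[J]=[\operatorname{in}J]$ for every term order.
* **(M2)** $[J]=\sum_Z m_Z[Z]$, where $Z$ runs over the irreducible components of largest dimension and $m_Z\ge1$ is the multiplicity of $J$ along $Z$.
* **(M3)** If $J$ is prime and $e\in E\setminus J$, then $[J+\langle e\rangle]=\omega(e)[J]$. In particular, a coordinate subspace $\mathbb C^S$ has multidegree $\prod_{e\notin S}\omega(e)$.

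Adding an unconstrained coordinate does not change $K$, so it does not change the multidegree. By (M3), adding a coordinate that is set to zero multiplies the multidegree by its weight.

**Lemma 3.** *If $Y\subseteq\mathbb C^E$ is an irreducible torus-stable variety, then*
$$\operatorname{supp}[Y]=\bigcup_{S\text{ a basis of }Y}\operatorname{supp}\prod_{e\notin S}\omega(e).$$

*Proof.* Let $J$ be the ideal of $Y$. For any term order, (M1)–(M3) give
$$[Y]=\sum_S m_S\prod_{e\notin S}\omega(e),\qquad m_S\ge 1,\tag{2}$$
where $S$ runs over the sets of size $\dim Y$ with $\operatorname{in}J\cap\mathbb C[S]=0$. There is no cancellation in (2). Each such $S$ has $J\cap\mathbb C[S]=0$, so it is a basis. This proves one inclusion.

Conversely, let $S$ be a basis, so that $J\cap\mathbb C[S]=0$. Take a lexicographic order in which the elements of $S$ are the smallest variables. A polynomial whose leading monomial lies in $\mathbb C[S]$ then lies in $\mathbb C[S]$ itself. Hence $\operatorname{in}J\cap\mathbb C[S]=0$, and $S$ occurs in (2) for this order. ∎

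## 3. The Grothendieck polynomial is a multidegree

Give the coordinates of $B\times N$ the weights
$$\omega(a_{ij})=t_i,\qquad \omega(b_{ij})=t_0+t_i.$$
The torus acts by scaling the rows of both matrices and by $(b,a)\mapsto(\lambda b,a)$. It preserves $Y_w$.

**Proposition 4.** $\ \mathfrak G_w=x^\delta\cdot[Y_w]\big|_{t_0=-1,\ t_1=1/x_1,\ \dots,\ t_n=1/x_n}$.

For example, $Y_{132}$ is defined by $a_{12}=0$ and $a_{13}b_{22}=a_{23}b_{12}$. Its multidegree is $t_1(t_0+t_1+t_2)$, which gives $\mathfrak G_{132}=x_1+x_2-x_1x_2$.

*Proof.* Call the right side $g_w$. We use induction on $n$ and, for fixed $n$, downward induction on $i=w^{-1}(1)$. For $n=1$ both sides are $1$. For $n>1$, let $v\in S_{n-1}$ be obtained from $w$ by deleting the entry $1$ and subtracting $1$ from the other entries.

**Step 1: remove two free columns.** Say that a column has *height* $h$ if its entries below row $h$ are required to vanish. Define two families of spaces of $n\times(n-1)$ matrices:

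* $L_k$ has column heights $1,\dots,n$ with $k$ omitted;
* $L'_k$ has column heights $0,\dots,n-1$ with $k$ omitted.

Put
$$W_k=\overline{\{(c,\,c\nu):c\in L_k,\ \nu\in N_v\}}.$$

Denote columns by single subscripts. Then $Y_w$ is the closure of the set of pairs $(b,a)$ with $b$ invertible and
$$a_j\in\operatorname{span}\{b_k:k\in D_j\}\quad\text{for all }j.$$
Since $w(i)=1$, the column $b_i$ occurs in none of these spans. Also $D_i=[i-1]$, so $a_i$ is an arbitrary column of height $i-1$. These two columns are therefore unconstrained, and deleting them leaves $W_i$. Hence
$$[Y_w]\text{ is the multidegree of }W_i\text{ in }L_i\times L'_{i-1}.\tag{3}$$

Suppose $i=n$. Then $W_n=Y_v$, so $g_w=x_1\cdots x_{n-1}\,g_v$. Likewise $\mathfrak G_w=x_1\cdots x_{n-1}\mathfrak G_v$: this holds for $w=w_0$, and $\overline\partial_1,\dots,\overline\partial_{n-2}$ commute with multiplication by $x_1\cdots x_{n-1}$. So $g_w=\mathfrak G_w$ by induction.

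Now suppose $i<n$, and let $w'=ws_i$. It has the same $v$, and $w'(i+1)=1$. By induction it suffices to prove $g_w=\overline\partial_ig_{w'}$.

**Step 2: use a common ambient space.** Let $U=L_i\times L'_i$, and write $p=c_{i,i}$ and $q=c_{i+1,i}$ for two coordinates of its first factor. We compute $[W_i]$ and $[W_{i+1}]$ in $U$.

The space $U$ is the hyperplane of $L_i\times L'_{i-1}$ on which the $(i,i)$ entry of the second matrix vanishes. It contains $W_i$, because column $i$ of $c\nu$ is a combination of the first $i-1$ columns of $c$. In turn, $L_{i+1}\times L'_i$ is the hyperplane $q=0$ of $U$. Applying (3) to $w$ and $w'$ gives
$$[Y_w]=t_i\,[W_i],\qquad [W_{i+1}]=(t_0+t_{i+1})[Y_{w'}].\tag{4}$$

No column of $U$ has height $i$. So $GL_2$ acts on $U$ by row operations on rows $i$ and $i+1$ of both matrices, and this action preserves $W_i$. The group contains the swap of these two rows. Hence any subvariety stable under $GL_2$ and the torus has $s_i$-invariant multidegree.

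**Step 3: cut $W_i$ with $q=0$.** Adding $\lambda$ times row $i$ to row $i+1$ defines an isomorphism
$$\{q=0,\ p\ne0\}\times\mathbb C\longrightarrow\{p\neq0\}\subseteq U,$$
with $\lambda=q/p$. It matches the parametrized sets defining $W_{i+1}\times\mathbb C$ and $W_i$, and hence their closures. So on the open set $p\ne0$, the scheme $W_i\cap\{q=0\}$ equals $W_{i+1}$. Thus $W_{i+1}$ is a component of multiplicity one.

Every other component lies in $p=0$, and so is a component of $W_i\cap\{p=q=0\}$. That set is $GL_2$-stable. Since $GL_2$ is connected, each of its components is $GL_2$-stable too. By (M2) and (M3),
$$(t_0+t_{i+1})[W_i]=[W_{i+1}]+h,\qquad\text{where } s_ih=h.$$
Apply $1-s_i$. Since $[W_i]$ is $s_i$-invariant, we get $(t_{i+1}-t_i)[W_i]=(1-s_i)[W_{i+1}]$. By (4),
$$[Y_w]=\frac{t_i}{t_{i+1}-t_i}\,(1-s_i)\big((t_0+t_{i+1})[Y_{w'}]\big).$$

Now substitute $t_0=-1$ and $t_k=1/x_k$. The fraction becomes $x_{i+1}/(x_i-x_{i+1})$, and $t_0+t_{i+1}$ becomes $(1-x_{i+1})/x_{i+1}$. Multiply by $x^\delta$. Since $x^\delta x_{i+1}$ is $s_i$-invariant, the result is
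$$g_w=\frac{(1-s_i)\big((1-x_{i+1})g_{w'}\big)}{x_i-x_{i+1}}=\overline\partial_ig_{w'}.\qquad∎$$

## 4. Proofs of the theorems

### Proof of Theorem 2

Because $[Y_w]$ is homogeneous, the substitution in Proposition 4 does not merge any of its monomials. For a basis $S$, let $m(S)_i$ be the number of coordinates $b_{ik}$ of row $i$ that are not in $S$. Since $|A_i|=\delta_i$, the substitution turns $x^\delta\prod_{e\notin S}\omega(e)$ into
$$x^{\rho(S)}\prod_i(x_i^{-1}-1)^{m(S)_i}.$$
By Lemma 3, $\operatorname{supp}\mathfrak G_w$ is the union, over all bases $S$, of the boxes
$$\{\alpha\in\mathbb Z^n:\rho(S)-m(S)\le\alpha\le\rho(S)\}.$$

It remains to show that each point of such a box is $\rho(S')$ for some basis $S'$. Suppose $b_{ik}\notin S$. By (1), no element of $S\setminus A_i$ involves the variable $b_{ik}$, so $(S\setminus A_i)\cup\{b_{ik}\}$ is independent. Extend it to a basis inside $S\cup\{b_{ik}\}$. This exchanges one element of $A_i$ for $b_{ik}$. It lowers both $\rho(S)_i$ and $m(S)_i$ by one and leaves the other entries unchanged. Repeating such exchanges reaches every point of the box. ∎

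### Proof of Theorem 1

Let $r$ be the rank function of the matroid of $Y_w$. Let $A_0$ be the set of all $b_{ij}$, so that $A_0,\dots,A_n$ partition $E$. Write $A_I=\bigcup_{i\in I}A_i$ and $A=A_{[n]}$.

**(a)** For $I\subseteq[n]$ put
$$y(I)=r(E)-r(E\setminus A_I),\qquad z(I)=r(A_I).$$
This pair is paramodular because $r$ is submodular. The mixed inequality is submodularity for the sets $A_I$ and $E\setminus A_J$. We claim that
$$\operatorname{supp}\mathfrak G_w=\{\alpha\in\mathbb Z^n:y(I)\le\alpha(I)\le z(I)\text{ for all }I\subseteq[n]\}.\tag{5}$$

Set $\alpha_0=r(E)-|\alpha|$. The inequalities in (5) then say exactly that
$$\alpha(K)\le r(A_K)\quad\text{for all }K\subseteq\{0,\dots,n\}.$$
They hold when $\alpha=\rho(S)$ for a basis $S$, since then $\alpha(K)=|S\cap A_K|$.

Conversely, suppose they hold. Taking $K$ to be the complement of $\{k\}$ shows that $\alpha_k\ge0$. Rado's theorem [19] states that a finite family of subsets of a matroid has an independent system of distinct representatives if and only if, for every $m$, any $m$ of the subsets have a union of rank at least $m$. Apply it to the family with $\alpha_k$ copies of $A_k$ for $0\le k\le n$. It yields a basis $S$ with $\rho(S)=\alpha$. By Theorem 2, this proves (5).

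An integer-valued paramodular pair defines a polytope with integer vertices [7, Theorem 14.2.10]. By (5), that polytope is the Newton polytope, and its lattice points form the support.

**(b)** We have $y(I)\le\alpha(I)\le\beta(I)\le\gamma(I)\le z(I)$ for all $I$. Apply (5).

**(c)** Write $\alpha=\rho(S)$. By Theorem 2, $\deg\mathfrak G_w=r(A)$, so $|S\cap A|<r(A)$. Choose $e\in A\setminus S$ with $(S\cap A)\cup\{e\}$ independent. Extend this set to a basis $S'\subseteq S\cup\{e\}$, and take $\beta=\rho(S')$.

**(d)** Write $\alpha=\rho(S)$ and put $S_j=\{i:a_{ij}\in S\}$. By (1), $a_{ij}$ is nonzero exactly when $i\le d_j$, so $S_j\subseteq[d_j]$.

Over the field $\mathbb C(b)$, the $a_{ij}$ are linear forms in the entries of $\nu$. The entries of $\nu=b^{-1}a$ are algebraic over $\mathbb C(S)$, so the forms in $S\cap A$ span all linear forms in $\nu$. Column $j$ of $a$ involves only column $j$ of $\nu$. Hence the submatrix of $b$ with rows $S_j$ and columns $D_j$ has rank $|D_j|$. Let $R_j$ be the row set of a nonzero minor of that size. Since $b$ is upper triangular, $R_j\preccurlyeq D_j$.

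**(e)** In a fireworks permutation, the first entry of each run exceeds all earlier entries. So $D_j\neq\emptyset$ implies $j-1\in D_j$. Set $\nu_{j-1,j}=1$ for these $j$, and set all other entries of $\nu$ to $0$. By (1), the nonzero $a_{ij}$ specialize to the distinct variables $b_{i,j-1}$, so they are algebraically independent. Any basis $S$ containing them has $\rho(S)=\mu$. By Theorem 2 and (d), $\mu$ is the greatest element of the support.

The sum of coefficients in (e) is therefore $\mathfrak G_w(1,\dots,1)$. Since $\overline\partial_if=f+(1-x_i)\partial_if$, each $\overline\partial_i$ preserves the value at $(1,\dots,1)$. That value is $1$ for $x^\delta$. ∎

## References

1. F. Castillo, Y. Cid-Ruiz, B. Li, J. Montaño, N. Zhang, *When are multidegrees positive?*, Adv. Math. 374 (2020), 107382.
2. F. Castillo, Y. Cid-Ruiz, F. Mohammadi, J. Montaño, *Double Schubert polynomials do have saturated Newton polytopes*, arXiv:2109.10299.
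3. F. Castillo, Y. Cid-Ruiz, F. Mohammadi, J. Montaño, *K-polynomials of multiplicity-free varieties*, preprint, 2022.
4. J. C.-A. Chou, L. Setiabrata, *Newton polytopes of fireworks Grothendieck polynomials*, arXiv:2508.09107.
5. Y. Cid-Ruiz, *On the support of double Grothendieck polynomials*, arXiv:2609.30675.
6. L. Escobar, A. Yong, *Newton polytopes and symmetric Grothendieck polynomials*, C. R. Math. Acad. Sci. Paris 355 (2017).
7. A. Frank, *Connections in Combinatorial Optimization*, Oxford University Press, 2011.
8. E. Hafner, K. Mészáros, L. Setiabrata, A. St. Dizier, *M-convexity of Grothendieck polynomials via bubbling*, arXiv:2306.08597.
9. J. Huh, J. Matherne, K. Mészáros, A. St. Dizier, *Logarithmic concavity of Schur and related polynomials*, Trans. Amer. Math. Soc. 375 (2022).
10. A. Joseph, *On the variety of a highest weight module*, J. Algebra 88 (1984).
11. M. Kalkbrener, B. Sturmfels, *Initial complexes of prime ideals*, Adv. Math. 116 (1995).
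12. A. Knutson, E. Miller, *Gröbner geometry of Schubert polynomials*, Ann. of Math. 161 (2005).
13. A. Lascoux, M.-P. Schützenberger, *Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une variété de drapeaux*, C. R. Acad. Sci. Paris 295 (1982). (The original definition of $\mathfrak G_w$.)
14. K. Mészáros, L. Setiabrata, A. St. Dizier, *On the support of Grothendieck polynomials*, arXiv:2201.09452. (Numbering follows the January 2022 version.)
15. K. Mészáros, L. Setiabrata, A. St. Dizier, *An orthodontia formula for Grothendieck polynomials*, Trans. Amer. Math. Soc. 375 (2022).
16. E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Graduate Texts in Mathematics 227, Springer, 2005.
17. K.-H. Nguyen-Dang, Z. Wang, *Chern flow and Chern moment algebras*, arXiv:2609.02850.
18. O. Pechenik, D. Speyer, A. Weigandt, *Castelnuovo–Mumford regularity of matrix Schubert varieties*, arXiv:2111.10681.
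19. R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942).
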